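\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\rm{(\arabic*)}, ref=(\arabic*)}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rist}{Rist}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introMain}{Theorem \ref{thm:Main}}
\newtheorem*{introCor}{Corollary \ref{cor:Others}}
\newtheorem*{introDict}{Theorem \ref{thm:Dictionary}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\title[Undecidability for maximal subgroups of branch groups]{On the undecidability of the existence of maximal subgroups of infinite index in branch groups}
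\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm can decide whether the group generated by a bounded automaton has a maximal subgroup of infinite index. This remains true for self-replicating just-infinite branch groups whose proper quotients are all $2$-groups. For the proof, we attach such a group to each member of a class of discrete dynamical systems, and we show that the group has a maximal subgroup of infinite index exactly when the system has an orbit that never terminates.
\end{abstract}

\maketitle

\section{Introduction}

Let $\MF$ be the class of groups with no maximal subgroup of infinite index. Pervova \cite{Pervova00,Pervova05} discovered that it contains the periodic Grigorchuk and GGS groups, which led Bartholdi, Grigorchuk and \v{S}uni\'{k} \cite{BGS03} to ask whether it contains every finitely generated branch group. Bondarenko \cite{Bondarenko10} showed that it does not, and the problem has since been to determine which branch groups do belong to it.

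Many families have been treated. The class $\MF$ contains various generalisations of the GGS groups \cite{AKT16,KT18,FT22}, the Basilica group \cite{Francoeur20} and some of its relatives \cite{RT21}. It does not contain the non-torsion \v{S}uni\'{k} branch groups on the binary tree, by a theorem of Francoeur and Garrido \cite{FG18}, and further groups outside $\MF$ were found in \cite{GP24,Petschick25,RT26}. Francoeur \cite{Francoeur20} provided a tool that applies to all branch groups, by showing that a proper prodense subgroup has a proper projection at every vertex. The projections themselves, however, have had to be analysed family by family. Garciarena and Petschick \cite{GP24} turned this analysis into a sufficient condition for certain spinal groups, but no general criterion has emerged.

The natural setting for such a criterion is the class of groups generated by bounded automata \cite{Sidki00}. It contains the first Grigorchuk group, the GGS groups, the \v{S}uni\'{k} groups and the Basilica group, and it is algorithmically well behaved. The order and conjugacy problems are decidable in the group of all bounded automata \cite{BBSZ13}, and one can decide whether a bounded automaton generates a finite group or a spherically transitive one \cite{BW21}. By contrast, the order problem is undecidable for general automata \cite{Gillibert18,BM20}. Our main result is that, even in this setting, there is no effective criterion.

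\begin{introMain}
There is an algorithm that converts an instance of the Post correspondence problem into a bounded automaton, generating a group $G$, such that
\begin{enumerate}
\item $G$ is a self-replicating branch group, and every proper quotient of $G$ is a finite $2$-group;
\item $G$ has a maximal subgroup of infinite index if and only if the instance has a solution.
\end{enumerate}
In particular, membership in $\MF$ is undecidable for just-infinite branch groups generated by bounded automata.
\end{introMain}

\begin{introCor}
For a just-infinite branch group generated by a given bounded automaton, each of the following is undecidable: whether it has a faithful primitive action, whether its Frattini subgroup is trivial, and whether it has a non-normal maximal subgroup.
\end{introCor}

The proof rests on a general construction. We define \emph{bounded programs}, which are certain self-maps $\Phi$ of a free product, and we call an element \emph{immortal} if its orbit under $\Phi$ avoids the identity. To each bounded program we attach a branch group, and we determine exactly when this group is in $\MF$.

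\begin{introDict}
The group of a bounded program has a maximal subgroup of infinite index if and only if the program has an immortal element.
\end{introDict}

An element $v$ is encoded by a dense subgroup, in such a way that projecting the subgroup replaces $v$ by $\Phi(v)$. The key point is that no other dense subgroup can interfere: \emph{every} dense subgroup has a projection that contains one of the encoding subgroups (Proposition \ref{prop:Rigidity}).

Several ideas come from earlier work. The encoding subgroups are modelled on the subgroup $H(3)$ of Francoeur and Garrido \cite{FG18}. The proof of Proposition \ref{prop:Rigidity} is a version of Pervova's length reduction, applied to graphs in the manner of Stallings \cite{Stallings83}, and we return from projections to the whole group by Francoeur's theorem. Computing with sections of powers of an element is an idea used by Bartholdi and Mitrofanov \cite{BM20}, with automata that are not bounded. Our alphabets depend on the instance, and we leave open the decision problem for a fixed alphabet, as well as for periodic groups.

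Section \ref{section:Preliminaries} fixes the notation and states the two known results on branch groups that we use. In Section \ref{section:Programs}, we introduce programs and show that the existence of an immortal element is undecidable. In Section \ref{section:Group}, we construct the group of a program and study its quotients. Its maximal subgroups are the subject of Section \ref{section:Maximal}, where the results above are proved.

\section{Preliminaries}\label{section:Preliminaries}

This section collects our conventions. All actions are on the right.

\subsection{Recursions}

Every alphabet will be of the form $Z=\{0,1\}^s$, and we write $0$ for the letter $0\dots0$. We denote by $W_s$ the automorphism group of the binary rooted tree of depth $s$, acting on its set of leaves $Z$. It is a $2$-group generated by involutions. When convenient, we identify $Z$ with $\ZZ/2^s$ through binary expansions, least significant digit first. The maps $x\mapsto \pm x+c$ then belong to $W_s$.

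\begin{defn}
A \emph{recursion} from a group $F$ to a group $F'$ over $Z$ is a homomorphism $F\to F'\wr W_s$. It consists of an action of $F$ on $Z$ and of \emph{sections} $g|_x\in F'$ satisfying $(gh)|_x=g|_x\,h|_{xg}$. The \emph{projection} of a subgroup $H\leq F$ at $x\in Z$ is
\[H_x=\{h|_x \mid h\in H,\ xh=x\}.\]
\end{defn}

If $H$ is transitive on $Z$, then all the projections of all the conjugates of $H$ are conjugate in $F'$. Recursions can be composed, the alphabet of the composite being the product of the alphabets. When $s=1$, we write $g=(g_0,g_1)$ if $g$ fixes both letters and $g=(g_0,g_1)\sigma$ if it exchanges them, where $g_x=g|_x$. We call $g$ \emph{inactive} in the first case and \emph{active} in the second.

A recursion from $F$ to itself over $X$ defines an action of $F$ on the rooted tree $X^*$, whose image $G$ is a self-similar group. This group is \emph{self-replicating} if it is transitive on $X$ and $G_0=G$, in which case it is transitive on every level $X^n$. A \emph{bounded automaton} is a finite set $S$ of automorphisms of $X^*$, closed under taking sections, such that the number of pairs $(g,x)\in S\times X^n$ with $g|_x\neq1$ is bounded independently of $n$.

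\subsection{Branch groups and dense subgroups}

Let $G$ be a group of automorphisms of $X^*$ that is transitive on every level. The rigid stabiliser $\rist_G(n)$ is generated by the elements of $G$ supported on a single subtree $xX^*$ with $x\in X^n$. The group $G$ is \emph{branch} if every $\rist_G(n)$ has finite index. A subgroup $H\leq G$ is \emph{prodense} if $HN=G$ for every normal subgroup $N\neq1$ of $G$.

\begin{lemma}[\cite{Grigorchuk00}; see also Section 2 of \cite{Francoeur20}]\label{lemma:Grigorchuk}
Every non-trivial normal subgroup of a branch group $G$ contains the derived subgroup of $\rist_G(n)$ for some $n$.
\end{lemma}

\begin{thm}[Theorem 3.2 of \cite{Francoeur20}]\label{thm:Francoeur}
If $H$ is a proper prodense subgroup of a branch group $G$, then $H_x\neq G_x$ for every vertex $x$.
\end{thm}

We call a subgroup of a finitely generated group $F$ \emph{dense} if it maps onto every quotient of $F$ that is a finite $2$-group. By the Burnside basis theorem, it is equivalent that it maps onto $F/F^2$. In particular, every dense subgroup contains a finitely generated dense subgroup.

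\subsection{Diagrams}

A \emph{diagram} over $F$ is a connected graph with a finite vertex set $Q$ and a base vertex, whose oriented edges are labelled by elements of $F$. Opposite edges have inverse labels, and there may be infinitely many edges. The label of a path is the product of the labels of its edges. The \emph{group of the diagram} consists of the labels of the closed paths at the base vertex.

Given a recursion over $Z$, the \emph{lift} of the diagram has vertex set $Q\times Z$. An edge from $i$ to $j$ with label $g$ lifts, for each $x\in Z$, to an edge from $(i,x)$ to $(j,xg)$ with label $g|_x$. Suppose that the group $H$ of the diagram is transitive on $Z$. Then the lift is connected, and its group is $H_0$ if we base it at $(i_0,0)$, where $i_0$ is the old base vertex.

\begin{notation}
We describe a diagram shaped like a path by listing its labels from left to right. The symbol $[K]$ stands for loops, attached at the current vertex, labelled by all the elements of a subgroup $K$. We abbreviate $[\gen{a}]$ to $[a]$. If $s$ is such a string, then $s^{-1}$ is the same piece of diagram read backwards.
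\end{notation}

\section{Programs}\label{section:Programs}

In this section, we define the dynamical systems that our groups will simulate, and we encode the Post correspondence problem in them.

\subsection{Tests and splits}

\begin{defn}
An \emph{instruction} from a group $L$ to a group $L'$ is of one of two kinds.
\begin{enumerate}
\item A \emph{test} is a recursion $\psi$ from $L$ to $L'$ over $\{0,1\}$. It \emph{accepts} $v\in L$ if $v$ is inactive, and it then outputs $v_0$.
\item A \emph{split} is such a recursion $\psi$ together with an element $y\in L'$ with $y^2=1$, called its \emph{marker}. It \emph{accepts} $v$ if $v$ is active, and it then outputs $v_0yv_1$.
\end{enumerate}
On an element that it does not accept, an instruction outputs $1$. A \emph{program} on $L$ is a sequence of instructions $L=L_0\to L_1\to\dots\to L_r=L$. We denote by $\Phi\colon L\to L$ the composite of the output maps and by $\Psi$ the composite of the recursions $\psi_1,\dots,\psi_r$. An element $v\in L$ is \emph{immortal} if $\Phi^n(v)\neq1$ for all $n$.
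\end{defn}

The output map of either kind of instruction fixes $1$ and commutes with inversion, so the same holds for $\Phi$.

\begin{defn}\label{defn:Bounded}
A program is \emph{bounded} if $L=\gen{b}*A$, where $b$ has order $2$ and $A$ is a free product of finitely many groups of order $2$, and the following hold.
\begin{enumerate}
\item Under $\Psi$, all the sections of the elements of $A$ are trivial.
\item Under $\Psi$, the element $b$ fixes some letter $x\neq0$ with $b|_x=b$, and its other sections lie in $A$.
\item The sections of each marker, under the composite of all the subsequent recursions of the program, lie in $A$.
\item The first two instructions are splits.
\end{enumerate}
\end{defn}

The next lemma allows us to use larger alphabets when writing programs.

\begin{lemma}\label{lemma:Macros}
Let $\psi$ be a recursion from $L$ to $L'$ over $Z=\{0,1\}^s$.
\begin{enumerate}
\item\label{item:Tests} There are $s$ tests, with composite recursion $\psi$, that send $v$ to $v|_0$ if $v$ fixes $0$, and to $1$ otherwise.
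\item\label{item:Splits} Let $y_x\in L'$, for $x\in Z\setminus\{0\}$, satisfy $y_x^2=1$. There are $s$ splits, with composite recursion $\psi$, that send $v$ to
\[v|_{x_0}\,y_{x_1}\,v|_{x_1}\,y_{x_2}\cdots y_{x_{2^s-1}}\,v|_{x_{2^s-1}},\qquad x_j=0v^j,\]
if $\gen{v}$ is transitive on $Z$, and to $1$ otherwise. The sections in $L'$ of their markers are among the $y_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
We view $\psi$ as a recursion over $\{0,1\}$ from $L$ to $L'\wr W_{s-1}$, and we apply induction to the identity map of the latter group. This gives \ref{item:Tests} at once.

For \ref{item:Splits}, let the first marker $y\in L'\wr W_{s-1}$ act trivially, with $y|_x=y_{1x}$. Suppose that $v$ is active, and let $v'=v_0yv_1$. If $(0x)v=1x'$ and $(1x')v=0x''$, then $xv'=x''$ and $v'|_x=v|_{0x}\,y_{1x'}\,v|_{1x'}$. Thus $v'$ is transitive exactly when $v$ is, and we conclude by induction with the elements $y_{0x}$.
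\end{proof}

\subsection{Distribution maps}

A bounded program never duplicates the letter $b$. We therefore need a model of computation that conserves its material.

\begin{defn}
Let $N=2^s\geq8$ and $\Omega\subseteq(\ZZ/N)^4$. For each $\rho\in\Omega$, let
\[k_\rho\colon\{1,\dots,4\}\times\{0,\dots,N-1\}\to\{1,\dots,4\}\]
be a map. The associated \emph{distribution map} $T$ is defined on those $m\in\ZZ^4$ whose residue $\rho$ lies in $\Omega$, by
\[T(m)_k=\sum_{k_\rho(i,j)=k}\left\lfloor\frac{m_i+j}{N}\right\rfloor.\]
A vector $m$ is \emph{immortal} if $T^n(m)$ is defined for all $n$.
\end{defn}

For every divisor $n$ of $N$, Hermite's identity gives
\begin{equation}\label{eq:Hermite}
\left\lfloor\frac mn\right\rfloor=\sum_{0\leq j<N,\ n\mid j}\left\lfloor\frac{m+j}{N}\right\rfloor\qquad(m\in\ZZ).
\end{equation}
In particular, $T$ preserves the sum of the coordinates.

An instance of the Post correspondence problem is a finite family $(u_i,u_i')_{i\in I}$ of pairs of non-empty words over a finite set $\Sigma$. A solution is a sequence $i_1,\dots,i_k$, with $k\geq1$, such that $u_{i_1}\cdots u_{i_k}=u'_{i_1}\cdots u'_{i_k}$. The existence of a solution is undecidable \cite{Post46}.

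\begin{prop}\label{prop:Post}
From an instance of the Post correspondence problem, one can compute a distribution map that has an immortal vector if and only if the instance has a solution.
\end{prop}
\begin{proof}
By doubling every symbol, we may assume that all the words have length at least $2$. Choose a power of two $n\geq8$ large enough to code the pairs in $(\Sigma\cup\{\#\})\times(I\cup\{\#\})$, other than $(\#,\#)$, by distinct digits in $\{1,\dots,n-2\}$. We call the two entries of the pair the \emph{symbol} and the \emph{index} of the digit. The remaining digits have neither. We read the $n$-adic expansion of an integer starting from its least significant digit.

Let $N=n^\lambda$, where $\lambda$ is the greatest length of a word of the instance. We define $T(m)$ in the following two cases only. In both, the fourth coordinate is determined by the conservation of the sum.

\emph{Reading.} The first digit of $m_3$ has index $i\in I$, the symbols of the first digits of $m_1$ spell $u_i$, and those of $m_2$ spell $u_i'$. We replace $m_1$, $m_2$, $m_3$ by $\lfloor m_1/n^{|u_i|}\rfloor$, $\lfloor m_2/n^{|u_i'|}\rfloor$, $\lfloor m_3/n\rfloor$.

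\emph{Reset.} The first digit of $m_3$ has index $\#$, the first digits of $m_1$ and $m_2$ have symbol $\#$, and $N$ divides $m_4$. We replace each of $m_1$, $m_2$, $m_3$ by $m_4/N$.

By \eqref{eq:Hermite}, this is a distribution map. An immortal orbit contains infinitely many resets, because repeated readings bring $m_3$ to $0$ or $-1$, whose first digit has no index. After a reset, $m_1=m_2=m_3=w$ for some $w$. The next move is a reading, since $(\#,\#)$ has no code. Let $i_1,\dots,i_k$ be the indices read before the following reset. Then both $u_{i_1}\cdots u_{i_k}$ and $u'_{i_1}\cdots u'_{i_k}$ are the string of symbols of $w$ preceding the first $\#$, so we have a solution.

Conversely, let $i_1,\dots,i_k$ be a solution, with common word $u$. Since $|u|>k$, there is an integer $w$ whose symbols begin with $u\#$ and whose indices begin with $i_1\dots i_k\#$. Starting from $m_1=m_2=m_3=w$, we can perform $k$ readings, which lead to some values $r_1,r_2,r_3$. The vector $(r_1,r_2,r_3,Nw)$ then returns to itself after one reset and $k$ readings.
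\end{proof}

\subsection{From distribution maps to programs}

Let $D=\gen{b}*\gen{d}$ be the infinite dihedral group and let $t=db$. Consider the recursion $d=\sigma$, $b=(b,d)$, iterated $s\geq3$ times, and put $N=2^s$. Over $\{0,1\}^s$, the sections of $d$ are trivial, $b$ fixes $0$ with section $b$, and the other sections of $b$ lie in $\gen{d}$.

In the binary recursion, $t$ is active and $t^2|_0=t$. It follows that the points $o_j=0t^j$, for $j\in\ZZ/N$, exhaust $\{0,1\}^s$, and that $t^N|_0=t$. As $o_jb=o_{-j}$, the kernel of the action of $D$ on $\{0,1\}^s$ is $\gen{t^N}$. For $0\leq j<N$, no letter $b$ of $(db)^j$ is read at the point $0$ when we start from $0$, so $\epsilon_j=t^j|_0$ lies in $\gen{d}$. Taking indices modulo $N$ and computing $t^{j+m}|_0$ in two ways, we obtain
\begin{equation}\label{eq:Floor}
\epsilon_j\;t^m|_{o_j}\;\epsilon_{j+m}=t^{\lfloor(m+j)/N\rfloor}\qquad(m\in\ZZ,\ 0\leq j<N).
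\end{equation}

\begin{prop}\label{prop:Program}
From a distribution map $T$, one can compute a bounded program that has an immortal element if and only if $T$ has an immortal vector.
\end{prop}
\begin{proof}
Let $U=D*\gen{\mu_1}*\gen{\mu_2}*\gen{\mu_3}$ and $L=U*\gen{\kappa}*\gen{\kappa'}$, where the new generators have order $2$. Let $A$ be generated by all the generators other than $b$. For $m\in\ZZ^4$, put
\[u(m)=t^{m_1}\mu_1t^{m_2}\mu_2t^{m_3}\mu_3t^{m_4},\qquad v(m)=\kappa\,u(m)\,\kappa'.\]

We first define a recursion $\tau$ from $U$ to $D$ over $Z=(\ZZ/2)^2\times\{0,1\}^s\times\ZZ/8$. Enumerate $(\ZZ/2)^2$ as $\iota_1=0,\iota_2,\iota_3,\iota_4$. The element $\mu_i$ adds $\iota_i+\iota_{i+1}$ to the first coordinate and has trivial sections. An element $w\in D$ sends $(0,x,k)$ to $(0,xw,k)$ and fixes all other letters. Its section at $(0,x,0)$ is $w|_x$, and its other sections are trivial. Thus, if
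\begin{equation}\label{eq:Shape}
u=w_1\mu_1w_2\mu_2w_3\mu_3w_4\qquad\text{with }w_i\in D,
\end{equation}
then $u$ sends $(\iota_i,x,k)$ to $(\iota_i+\iota_4,xw_i,k)$, with section $w_i|_x$ if $k=0$ and trivial section otherwise.

Let $W=W_{s+5}$, and let $\theta\colon U\to W$ be the action on $Z$. For $u$ as in \eqref{eq:Shape}, we have $\theta(u)=\theta(u(m))$ if and only if $u=u(m')$ with $m'\equiv m$ modulo $N$.

Next, we define two maps $f,f'\colon W\to\gen{d}\wr W$. Suppose that $g=\theta(u(m))$, where $m$ has residue $\rho\in\Omega$. Then $f(g)$ sends $(\iota_i,o_j,k)$ to $(\iota_i,o_j,k-k_\rho(i,j))$, with section $\epsilon_j$ if $k=k_\rho(i,j)$ and trivial section otherwise. The element $f'(g)$ has section $\epsilon_j$ at each letter $(\iota_i,o_j,0)$ and trivial sections elsewhere. Its permutation is chosen so that $f(g)\,g\,f'(g)$ acts on $Z=\ZZ/32N$ by $x\mapsto x+1$. For all other $g\in W$, we put $f(g)=1$ and $f'(g)=g^{-1}$.

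Since $\gen{d}\wr W$ is a finite group generated by involutions, we can write $f=f_1\cdots f_n$ and $f'=f_{n+1}\cdots f_{2n}$ pointwise, with $f_i(g)^2=1$ for all $i$ and $g$. The program has four stages.

\emph{Stage 1.} Let $L'=U*W*\gen{c_1}*\dots*\gen{c_{2n}}$, where the $c_i$ have order $2$. By inserting trivial factors, we write the expression
\begin{equation}\label{eq:Stage1}
\theta(u)\,c_1\cdots c_n\,\theta(u)^{|W|-1}\;u\;\theta(u)\,c_{n+1}\cdots c_{2n}\,\theta(u)^{|W|-1}
\end{equation}
in the form $\eta_0(u)y_1\eta_1(u)\cdots y_{2^h-1}\eta_{2^h-1}(u)$ with $h\geq2$. Here each $\eta_j\colon U\to L'$ is $\theta$, the inclusion or the trivial homomorphism, and each $y_j$ is some $c_i$ or $1$. Let $\kappa$ and $\kappa'$ act on $\ZZ/2^h$ by $x\mapsto-x$ and $x\mapsto1-x$, with trivial sections. Let $u\in U$ act trivially, with section $\eta_j(u)$ at $-j$. Then $\kappa u\kappa'$ sends $j$ to $j+1$ with section $\eta_j(u)$. Lemma \ref{lemma:Macros}\ref{item:Splits} gives splits that send $\kappa u\kappa'$ to \eqref{eq:Stage1}.

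\emph{Stage 2.} Using the right cosets of a chain of subgroups with successive indices $2$, we identify $W$ with an alphabet, so that the identity is the letter $0$ and right translations are tree automorphisms. We define a recursion from $L'$ to $D\wr W$ over this alphabet. The factor $W$ acts by right translations, with trivial sections. The element $c_i$ acts trivially, with section $f_i(g)$ at $g$. An element $u\in U$ acts trivially, with section $\tau(u)$ at the identity and trivial sections elsewhere. Lemma \ref{lemma:Macros}\ref{item:Tests} gives tests that send \eqref{eq:Stage1} to
\begin{equation}\label{eq:Stage2}
f(\theta(u))\,\tau(u)\,f'(\theta(u)).
\end{equation}

\emph{Stage 3.} We apply Lemma \ref{lemma:Macros}\ref{item:Splits} to the inclusion $D\wr W\to L\wr W$. At the letters $x=(0,0,k)$ with $k=1,\dots,5$, we take $y_x=\kappa,\mu_1,\mu_2,\mu_3,\kappa'$ respectively. All the other $y_x$ are trivial.

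\emph{Stage 4.} We apply the test on $L$ given by $\kappa=(\kappa,\kappa)\sigma$, $\kappa'=(\kappa',\kappa')\sigma$, and $u=(1,u)$ for $u\in U$.

This program is bounded. Indeed, $\kappa$ and $\kappa'$ have only trivial sections after Stage 1, and $d$ and the $\mu_i$ have only trivial sections after Stage 3. The element $b$ has one section $b$, at a letter that it fixes and whose last digit is $1$, and its other sections lie in $\gen{d}$. The markers of Stage 1 end with sections in $\gen{d}$, and those of Stage 3 end with sections in $A$.

Suppose that $m$ has residue $\rho\in\Omega$, and take $u=u(m)$. By \eqref{eq:Floor}, the section of \eqref{eq:Stage2} at $(\iota_i,o_j,k)$ is $t^{\lfloor(m_i+j)/N\rfloor}$ if $k=k_\rho(i,j)$, and it is trivial otherwise. The orbit of $0$ under $x\mapsto x+1$ runs through all the letters with $k=0$, then all those with $k=1$, and so on, entering each block at $(0,0,k)$. Hence Stage 3 outputs $v(T(m))$, which Stage 4 leaves unchanged. So $\Phi(v(m))=v(T(m))$, and immortal vectors give immortal elements.

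Conversely, let $v\in L$ be immortal. Any non-trivial output of Stage 3 is a product of one $\kappa$, one $\kappa'$ and elements of $U$. Therefore $\Phi(v)$ is of the form $\kappa u\kappa'$ or $\kappa'u\kappa$ with $u\in U$. After inverting $v$ if necessary, it is of the first form.

If an element $\kappa u\kappa'$ is immortal, then $\theta(u)=\theta(u(m))$ for some $m$ with residue in $\Omega$, since otherwise \eqref{eq:Stage2} acts trivially on $Z$. In that case \eqref{eq:Stage2} acts by $x\mapsto x+1$, so $\Phi(\kappa u\kappa')=\kappa u'\kappa'$ with $u'$ of the form \eqref{eq:Shape}. Applying the first of these two remarks to $u'$ gives $\Phi^2(v)=v(m')$ for some $m'\in\ZZ^4$. Applying it to the later iterates shows that $m'$ is immortal.
\end{proof}

\section{The branch group of a program}\label{section:Group}

From now on, we fix a bounded program $L=L_0\to\dots\to L_r=L$. In this section, we construct its group and prove that it is a just-infinite branch group.

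\subsection{Definition of the group}

Write $A=A_2*\dots*A_k$ with each $A_j$ of order $2$. Let $V$ be an elementary abelian $2$-group with at least $2k+2$ elements, and choose distinct non-zero elements $x_{j,1},x_{j,2}\in V$ for $1\leq j\leq k$. Take new involutions $e_1,\dots,e_r$, and for $0\leq i\leq r$ put
\[E_i=\gen{e_{i+1}}\times\dots\times\gen{e_r}\times V,\qquad P_i=L_i*E_i.\]
We extend $\psi_i$ to a recursion from $P_{i-1}$ to $P_i$ by $e_i=\sigma$ and $e=(e,e)$ for $e\in E_i$. We write $A_1=E=E_0$ and $\hat A=A_1*\dots*A_k$.

Let $C'$ and $C''$ be two copies of $\prod_{j=1}^k(A_j\times A_j)$, let $z$ have order $2$, and put
\[B=\gen{z}\times C'\times C'',\qquad F=P_0*B=\gen{b}*\hat A*B.\]
Let $\beta\mapsto\beta^*$ be the automorphism of $B$ that fixes $z$ and exchanges $C'$ and $C''$. Choose an even number $\ell\geq4$ and homomorphisms $\chi_0,\dots,\chi_{\ell-1}\colon B\to\ZZ/2$ such that
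\begin{equation}\label{eq:Chi}
\chi_n(z)=1\ \text{ and }\ \chi_n(C'')=0\ \text{ for all }n,\qquad\bigcap_{n\leq\ell-3}\ker\chi_n=C''.
\end{equation}

We now define a sequence of recursions, called \emph{steps}. The steps attached to the $i$th instruction lead from $P_{i-1}*B$ to $P_i*B$. Below, $\beta$ ranges over $B$.

\emph{A test} contributes one step, given by $\psi_i$ on $P_{i-1}$ and by $\beta=(\beta,1)$.

\emph{A split} with marker $y$ contributes $\ell$ steps over $\{0,1\}$, numbered $0,\dots,\ell-1$. The group between two of these steps is $P_i*\gen{a}*B$, where $a$ is a new involution.
\begin{itemize}
\item In step $0$, we use $\psi_i$ on $P_{i-1}$.
\item In steps $1$ and $\ell-1$, we put $a=\sigma$ and $w=(1,w)$ for $w\in P_i$.
\item In steps $2,\dots,\ell-2$, we put $a=\sigma$ and $w=(w,1)$ for $w\in P_i$.
\item In step $n\leq\ell-2$, we put $\beta=(\beta,a^{\chi_n(\beta)})$. In step $\ell-1$, we put $\beta=(\beta,y^{\chi_{\ell-1}(\beta)})$.
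\end{itemize}

\emph{The final step} comes after the last instruction. It leads from $L*V*B$ back to $F$, over the alphabet $V$. The factor $V$ acts by translations, with trivial sections. An element $w\in L$ acts trivially, with section $w$ at $0$. An element $\beta$ acts trivially, with section $\beta^*$ at $0$. Its sections at $x_{j,1}$ and $x_{j,2}$ are the two $A_j$-coordinates of its component in $C''$. All other sections are trivial.

We call the whole sequence of steps a \emph{round}. Its composite is a recursion from $F$ to itself over some alphabet $X$.

\begin{defn}
The \emph{group of the program} is the image $G$ of $F$ in the automorphism group of $X^*$.
\end{defn}

\subsection{First properties}

Definition \ref{defn:Bounded} gives the following description of the recursion over $X$. The elements of $\hat A$ have trivial sections. The element $b$ fixes a letter $x_b\neq0$, with section $b$. Each $\beta\in B$ fixes $0$, with section $\beta^*$. All the other sections of $b$ and $\beta$ lie in $\hat A$. Consequently $b$, the elements of $B$ and of the $A_j$, and their sections form a bounded automaton that generates $G$.

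The group $B$ acts faithfully on $X^*$. Indeed, if $\beta\neq1$, then by \eqref{eq:Chi} either $\beta$ or $\beta^*$ has the section $a$ in some step of the first split, and $a$ is active in the next step.

\begin{lemma}\label{lemma:Rays}
Let $g\in F$ and let $\xi$ be an infinite word over $X$. The sections of $g$ at all sufficiently long prefixes of $\xi$ lie in $B$ if $\xi$ ends in $0^\infty$, lie in $\gen{b}$ if $\xi$ ends in $x_b^\infty$, and are trivial otherwise. Moreover, for $g\in L$, the section of $g$ at $0^n$ under the iterates of $\Psi$ is trivial for all large $n$.
\end{lemma}
\begin{proof}
The sections of a generator along $\xi$ are eventually trivial, except for $\beta$ along $0^\infty$ and for $b$ along $x_b^\infty$. In these two cases the generator fixes the word. Hence every generator changes only finitely many letters of any infinite word, and the first claim follows by writing $g$ as a product of generators. The same argument applies to $\Psi$, for which the only exception is $b$, along a word that does not end in $0^\infty$.
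\end{proof}

\begin{lemma}\label{lemma:Collapse}
Let $H\leq F$.
\begin{enumerate}
\item\label{item:Sections} If $H$ contains $E$ and $B$, then $H$ is transitive on $X$ and $H_0$ contains $h|_x$ for all $h\in H$ and $x\in X$. In particular, $F_0=F$ and $G$ is self-replicating.
\item\label{item:Dense} If $H$ is dense, then $H$ is transitive on $X$ and $H_0$ is dense.
\item\label{item:Collapse} If $H$ is dense and contains $E$ and $B$, then $H_{0^n}=F$ for all large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{item:Sections} Suppose that, before some step, a subgroup contains a group that acts transitively with trivial sections. Then its projection contains all the sections of all its elements. We apply this to each step in turn, using $\gen{e_i}$, $\gen{a}$ or $V$. These groups are available when needed, because they arise as sections of elements of $E$ or of $z$. Finally, the sections of $b$ and $B$ generate $F$.

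\ref{item:Dense} Let $\bar F$ be a finite $2$-group quotient of $F$. The recursion maps $F$ to a wreath product of $\bar F$ with a finite $2$-group, in which $H$ and $F$ have the same image. So $H$ is transitive, and $H_0$ has the same image in $\bar F$ as $F_0=F$.

\ref{item:Collapse} By \ref{item:Sections}, the group $H_{0^n}$ contains all the sections of the elements of $H$ on level $n$. For $n\geq1$, it therefore contains $B$ and $\hat A$. Let $\nu\colon F\to\ZZ/2$ send $b$ to $1$ and vanish on $\hat A$ and $B$. We have $\nu(g)=\sum_{x\in X}\nu(g|_x)$, since both sides are homomorphisms that agree on the generators. Choose $h\in H$ with $\nu(h)=1$. The set $B\cup\{b\}\cup\hat A$ is closed under sections. By Lemma \ref{lemma:Rays} and K\"onig's lemma, it contains all the sections of $h$ on any sufficiently deep level. One of these sections must be $b$.
\end{proof}

\subsection{Quotients of the group}

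\begin{prop}\label{prop:JustInfinite}
The group $G$ is a branch group, and each of its proper quotients is a finite $2$-group.
\end{prop}
\begin{proof}
In this proof, we identify elements of $F$ with their images in $G$. Let $\N$ be the set of normal subgroups of $G$ whose index is a power of $2$. For $N\trianglelefteq G$, let $N^{[n]}$ be the group of all automorphisms of $X^*$ that fix $X^n$ pointwise and whose sections on that level lie in $N$. If $N\in\N$ and $N^{[n]}\leq G$, then $N^{[n]}\in\N$, because $G/N^{[n]}$ embeds in a wreath product of $G/N$ with a finite $2$-group.

\emph{Claim 1. There is $N_*\in\N$ with $N_*^{[1]}\leq G$.}

Let $N_*$ consist of the sections at $0$ of the elements of $G$ supported on $0X^*$. Since $G$ is self-replicating, $N_*$ is normal and $N_*^{[1]}\leq G$.

Identify $V$ with the set of letters of $X$ whose coordinates before the final step are all $0$. The setwise stabiliser of $V$ acts on it by translations. For $x\in V\setminus\{0\}$, let $S(x)$ be the group of elements of $G$ that fix $X$ pointwise and have trivial sections outside $\{0,x\}$. It is normalised by $\St_G(0)$, so its projection $N(x)$ at $0$ is normal in $G$. It is also normalised by any element sending $x$ to $0$, since such an element exchanges these two letters.

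An element of $C''$ with only one non-trivial coordinate lies in the corresponding group $S(x_{j,1})$ or $S(x_{j,2})$. Therefore $A_j\leq N(x_{j,1})\cap N(x_{j,2})$. Moreover, $[N(x),N(x')]\leq N_*$ whenever $x\neq x'$. It follows that the normal closure of $\hat A$ is abelian modulo $N_*$, and hence elementary abelian modulo $N_*$.

Next, the subgroup $\gen{b,B}$ of $G$ is a finite $2$-group. Indeed, in step $0$ of the first split we have $b=(b_0,b_1)$ with $b_0^2=b_1^2=1$, so $\gen{b,B}$ is mapped into $\gen{b_0,B}\times\gen{b_1,a}$. Step $1$ maps $\gen{b_0,B}$ into $B\times\gen{b_0,a}$, and it maps $\gen{b_1,a}$ into $\gen{b_1}\wr W_1$. Step $2$ maps $\gen{b_0,a}$ into $\gen{b_0}\wr W_1$.

Thus $G/N_*$ is an extension of an elementary abelian $2$-group by a finite $2$-group. As it is finitely generated, it is a finite $2$-group.

\emph{Claim 2. For all $N\in\N$ and $n\geq1$, there is $\tilde N\in\N$ with $\tilde N^{[n]}\leq N$.}

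For $n=1$, let $\tilde N$ consist of the sections at $0$ of the elements of $N$ supported on $0X^*$. This group is normal in $G$, and $N_*/\tilde N$ embeds in $G/N$. The general case follows by induction. In particular, $\rist_G(n)\in\N$ for every $n$, so $G$ is branch.

\emph{Claim 3. For all $N\in\N$, there is $n$ with $N_{0^n}=G$.}

The projection $N_0$ is normal in $G$, and
\[[G:N_0]\leq[\St_G(0):\St_N(0)]\leq[G:N].\]
Replacing $N$ by one of its projections, we may assume that the index never decreases again. Then $N$ and $N_0$ both contain the kernel of the map $\St_G(0)\to G$, $g\mapsto g|_0$. By normality, they contain every element that fixes some letter with trivial section there. By the definition of the final step, this applies to $b$ and to all of $B$, since $|V|\geq2k+2$. From $B\leq N$ we also get $A_j\leq N_0$ for every $j$. Hence $N_0=G$.

We can now conclude. By Lemma \ref{lemma:Grigorchuk}, a non-trivial normal subgroup of $G$ contains $[N,N]$ for some $N\in\N$. Choose $n$ as in Claim 3 and $\tilde N$ as in Claim 2. Taking commutators of $\St_N(0^n)$ with the copy of $\tilde N$ supported on $0^nX^*$, and then conjugating, we find $[\tilde N,G]^{[n]}\leq[N,N]$. The group $G/[\tilde N,G]$ is nilpotent and generated by finitely many involutions, so it is a finite $2$-group. Therefore $[\tilde N,G]^{[n]}\in\N$.
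\end{proof}

\section{Maximal subgroups of the group of a program}\label{section:Maximal}

In this section, we first show that the projections of certain subgroups of $F$ run the program. We then show that these subgroups are unavoidable, and we deduce the main results.

\subsection{Subgroups that run the program}

\begin{notation}
For a subgroup $K$ and elements $g,v$ of some $P_i$, we write
\[J(K,g,v)=\gen{\,gKg^{-1},\ zvBv^{-1}z\,}\leq P_i*B.\]
This is the group of the diagram $[K]\,g^{-1}\,z\,v\,[B]$, based at the left end of the edge $z$.
\end{notation}

\begin{lemma}\label{lemma:Instruction}
Let $g,v\in L_{i-1}$ and $E_{i-1}\leq K\leq P_{i-1}$. Let $v'$ be the output of the $i$th instruction on $v$, and let $J'$ be the projection of $J(K,g,v)$ at $0$ under the steps of this instruction.
\begin{enumerate}
\item\label{item:Accept} If $v$ is accepted or $v=1$, then $J(E_i,g_0,v')\leq J'$. If moreover $g=1$, then $J'\leq J(P_i,1,v')$.
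\item\label{item:Reject} If $v$ is not accepted, then $J'$ contains a conjugate of $J(E_i,g',1)$ for some $g'\in L_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first step, the loop $e_i$ lifts to an edge with trivial label between the two lifts of the vertex carrying $[K]$. We identify these two vertices. The two lifts of the base vertex are then joined by the string
\[s=g_0\,[K']\,g_1^{-1},\]
where $K'$ is generated by the sections of $K$, so that $E_i\leq K'\leq P_i$.

Suppose that the instruction is a test. If $v$ is inactive, the lift shows that $J'=J(K',g_0,v_0)$. If $v$ is active, then $J'$ contains $g_0K'g_0^{-1}$ and $wBw^{-1}$, where $w=g_0g_1^{-1}v_1\in L_i$. This proves the lemma for tests.

Suppose now that the instruction is a split and that $v$ is active. After step $0$, the diagram is
\begin{equation}\label{eq:Three}
[a]\;s_1\;z\;s_2\;a\;s_3\;[B],\qquad(s_1,s_2,s_3)=(v_0^{-1},s,v_1).
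\end{equation}
Consider any diagram of this shape in which the $s_j$ have labels in $P_i$. Under a later step of the split, it lifts to two arms, glued at their left ends by the lift of $[a]$.

If $w=(w,1)$ on $P_i$, the arms are $s_1\,z\,s_2\,[a]$ and $a\,s_3\,[B]$. If $w=(1,w)$ on $P_i$, they are $z\,s_3\,[a]$ and $s_1\,a\,s_2\,[B]$. So the shape is preserved, and $(s_1,s_2,s_3)$ is replaced by
\[(s_2^{-1},s_1^{-1},s_3)\qquad\text{or}\qquad(s_3^{-1},s_1,s_2),\]
respectively. In the last step, $y$ takes the place of $a$.

We apply the second rule once, the first rule an odd number $\ell-3$ of times, and the second rule once more. The result is $(s_2^{-1},s_1^{-1},s_3)$, that is, the diagram
\[[y]\;g_1\,[K']\,g_0^{-1}\;z\;v_0\,y\,v_1\;[B].\]
Each of the $\ell$ steps reverses the edge $z$. Since $\ell$ is even, the base vertex is again its left end. This proves \ref{item:Accept} for active $v$.

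If $v=1$, we may omit the edge $z$. After step $0$, the diagram is $[a]\,s^{-1}\,[B]$, based at its right end. Steps $1$ and $\ell-1$ reverse the middle string, and the other steps preserve it. We end with $[y]\,s^{-1}\,[B]$, which proves \ref{item:Accept} in this case too.

Finally, let $v$ be inactive. After step $0$, the projection contains an $L_i$-conjugate of $E_i$, the group $zv_0Bv_0^{-1}z$, and an element of $L_i*\gen{a}$ that is active in the next step, namely $waw^{-1}$ with $w=g_0g_1^{-1}av_1$. Conjugation by such an active element turns sections at $1$ into $L_i$-conjugate sections at $0$. Hence, after step $1$, the projection contains an $L_i$-conjugate of $E_i$, the group $B$, and an active element of $L_i*\gen{a}$, the last coming from the section at $1$ of $zv_0zv_0^{-1}z$. The same argument, now with the section at $1$ of $z$, applies to each of the remaining steps. So $J'$ contains $B$ and an $L_i$-conjugate of $E_i$.
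\end{proof}

\begin{prop}\label{prop:Simulation}
Let $g,v\in L$.
\begin{enumerate}
\item\label{item:Lower} The group $J(E,g,v)_0$ contains a conjugate of $J(E,g',\Phi(v))$ for some $g'\in L$. If $v=1$, we may take for $g'$ the section of $g$ at $0$ under $\Psi$.
\item\label{item:Upper} If $\Phi(v)\neq1$, then $J(P_0,1,v)_0\leq J(P_0,1,\Phi(v))$.
\end{enumerate}
\end{prop}
\begin{proof}
Lemma \ref{lemma:Instruction} deals with all the steps but the final one. For that step, let $V\leq K\leq L*V$ and $g,v\in L$, and lift the diagram of $J(K,g,v)$. The lifts of the vertex carrying $[K]$ are identified by $V$. The path $g^{-1}zv$ lifts to itself at $0$, and to a path with trivial labels at every other letter. At those letters, $[B]$ lifts to loops that together generate $\hat A$. So the projection is $J(K',g,v)$ for some $K'$ with $E\leq K'\leq P_0$.
\end{proof}

\subsection{Projections of dense subgroups}

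The goal of this subsection is the following statement.

\begin{prop}\label{prop:Rigidity}
If $H\leq F$ is dense, then some projection $H_{0^n}$ contains a conjugate of $J(E,g,v)$ with $g,v\in L$.
\end{prop}

We may assume that $H$ is finitely generated. We project it at $0$ one step at a time, through infinitely many rounds. Each subgroup so obtained lies in a free product $R*B$, where $R$ is some $P_i$ or $P_i*\gen{a}$. By Lemma \ref{lemma:Collapse}\ref{item:Dense}, it is transitive on the alphabet of the next step, and it is dense in $F$ at the beginning of each round.

We describe these subgroups, up to conjugacy, by diagrams in which every edge is declared to be either an \emph{$R$-edge}, with label in $R$, or a \emph{$B$-edge}, with label in $B$. An \emph{$R$-path} or a \emph{$B$-path} uses edges of one kind only. Such diagrams can be simplified in two ways.

First, two vertices joined by a path with trivial label can be identified. Second, suppose that a vertex meets edges of only one kind, apart from loops with trivial label, and that it is not the only vertex. Then it can be removed by deleting those loops and sliding all its other edges along one edge that leaves it. This second operation does not change the labels of the $R$-paths and $B$-paths between the remaining vertices.

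In the lift of a diagram with vertex set $Q$, we declare the lifts at $0$ of the $B$-edges to be $B$-edges, and all the other edges to be $R$-edges. The vertices outside $Q\times\{0\}$ meet only $R$-edges, so we can remove them. We obtain a diagram of the projection with the same vertex set $Q$, which we call the \emph{derived diagram}. Its $B$-edges are the old ones, with $*$ applied to their labels in the case of a final step.

Thus the least possible number of vertices never increases. After replacing $H$ by some $H_{0^n}$, we may assume that it has a constant value $q$. We fix a diagram of $H$ with $q$ vertices and consider all its successive derived diagrams. Each of them has the following properties.
\begin{enumerate}[label=(M\arabic*), ref=(M\arabic*)]
\item\label{M1} No path between distinct vertices has trivial label.
\item\label{M2} There is no vertex from which every $R$-path is closed and has trivial label.
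\end{enumerate}
Both follow from minimality, except for \ref{M2} when $q=1$, which follows from transitivity. We call an $R$-path \emph{active} if its label is active in the next step.

\begin{lemma}\label{lemma:Alpha}
Consider the diagram just before step $n\leq\ell-2$ of a split. There is a permutation $\alpha$ of $Q$, with $\alpha^2=1$, such that for every $j\in Q$ the inactive $R$-paths from $j$ end at $j$, the active ones end at $j\alpha$, and there is at least one active $R$-path from $j$.
\end{lemma}
\begin{proof}
Let the split be the $i$th instruction. An inactive $R$-path from $j$ to $j'$ lifts at $0$ to an $R$-path from $j$ to $j'$ with label in $P_i$. In each later step of the split, this path lifts at $0$ to one whose label is the same or trivial, and in step $\ell-1$ the label becomes trivial. So $j=j'$ by \ref{M1}. It follows that all the active $R$-paths from $j$ have the same endpoint.

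Suppose that there is no active $R$-path from $j$. Then the $R$-paths from $j$ in the derived diagram are just the lifts at $0$ of the old ones, and the same holds in each later step of the split. After step $\ell-1$ they are all closed with trivial label, contrary to \ref{M2}.
\end{proof}

\begin{lemma}\label{lemma:Path}
The number $q$ is odd. At the beginning of any round, we can identify $Q$ with $\ZZ/q$ so that
\begin{enumerate}
\item the permutation of Lemma \ref{lemma:Alpha} is $j\mapsto2-j$;
\item the $B$-paths from $j$ end at $j$ or at $-j$, and for $j\neq0$ there are $B$-paths from $j$ to $-j$, all with label $z$;
\item every element of $B$ is the label of a closed $B$-path at $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a $B$-path with label $\beta$ between distinct vertices $j$ and $j'$. Let $n\leq\ell-3$, and let $\alpha$ be the permutation just before step $n$ of the first split. In the lift, $(j\alpha,0)$ is joined to $(j,1)$ by an $R$-path with label in $P_1$, and similarly for $j'$. The derived diagram therefore has an $R$-path from $j\alpha$ to $j'\alpha$ with label in $P_1a^{\chi_n(\beta)}P_1$. By Lemma \ref{lemma:Alpha}, this path is active, so $\chi_n(\beta)=1$.

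By \eqref{eq:Chi}, we get $\beta z\in C''$. The same argument in the next round gives $(\beta z)^*\in C''$. Hence $\beta=z$. Since $z^2=1$, a connected component of the $B$-edges has at most two vertices, and if it has two, then its closed $B$-paths have trivial labels. Let $\pi$ be the permutation of $Q$ whose orbits are these components.

Let $\alpha$ now be the permutation at the beginning of the round. Since the diagram is connected, the Schreier graph of $\alpha$ and $\pi$ is a cycle or a path. The group of the diagram is dense, so it maps onto the quotient $B$ of $F$. Thus not all the $B$-labels lie in $\gen{z}$, and $\pi$ has a fixed point. The Schreier graph is therefore a path.

It follows that the group of the diagram is generated by conjugates of labels of closed $R$-paths and closed $B$-paths. As this group contains an active element, $\alpha$ also has a fixed point. A path has only two ends, so each of $\alpha$ and $\pi$ has exactly one fixed point. Hence $q$ is odd, and the pair $(\pi,\alpha)$ is isomorphic to the pair $j\mapsto-j$, $j\mapsto2-j$ on $\ZZ/q$. The last assertion follows by mapping onto $B$ once more.
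\end{proof}

\begin{lemma}\label{lemma:Three}
The number $q$ is $1$ or $3$.
\end{lemma}
\begin{proof}
Consider a round other than the first, with $Q=\ZZ/q$ as in Lemma \ref{lemma:Path}. In the preceding final step, the closed $B$-paths at $0$ lifted at $x_{1,1}$ to closed $R$-paths labelled by all the elements of $E$. So some vertex now carries closed $R$-paths labelled by all the elements of a conjugate of $E$. Since $e_1$ is active, this vertex is the fixed point $1$ of $j\mapsto2-j$.

We claim that, just before step $n$ of the first split, every vertex $j$ is joined to $2^{n+1}-j$ by an active $R$-path. This holds for $n=0$. If it holds for $n$, then the lift contains an $R$-path
\[(j,0)\longrightarrow(2^{n+1}-j,1)\longrightarrow(j-2^{n+1},1)\longrightarrow(2^{n+2}-j,0),\]
whose middle part is the lift of a $B$-path with label $z$. For $n\leq\ell-2$, its label lies in $P_1aP_1$, which proves the claim. For $n=\ell-1$, we learn that after the first split every $j$ is joined to $2^{\ell+1}-j$ by an $R$-path.

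We now follow a closed $R$-path whose label is conjugate to $e_2$. It starts at the vertex $1$, and it stays there in step $0$, because $e_2=(e_2,e_2)$. In step $1$, its label survives in the lift at $(1,1)$, so by the claim it moves to the vertex $4-1=3$. It stays there in steps $2,\dots,\ell-2$. In step $\ell-1$, it moves to $2^\ell-3$.

The second instruction is a split, and $e_2$ is active in its step $0$. By Lemma \ref{lemma:Alpha}, the vertex $2^\ell-3$ is then joined to no other vertex by an $R$-path. Hence $2^\ell-3\equiv2^{\ell+1}-(2^\ell-3)$ modulo $q$, so that $q$ divides $6$. As $q$ is odd, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Rigidity}]
Consider the lift of the diagram under a final step. By Lemma \ref{lemma:Path}, it has a vertex with closed paths labelled by all of $E$, and a vertex with closed paths labelled by all of $B$. Join the first to the second by a path without repeated vertices, and let $w$ be the label of this path.

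The lifts of $R$-edges have labels in $L$. A $B$-edge that is not a loop has label $z$, and its lifts have label $z$ at $0$ and trivial label elsewhere. By Lemma \ref{lemma:Three}, at most one pair of vertices is joined by edges labelled $z$. Therefore $w\in L\cup LzL$. Since $wBw^{-1}$ is unchanged when $w$ is replaced by $wz$, we may assume that $w=g^{-1}zv$ with $g,v\in L$. The projection then contains a conjugate of $\gen{E,wBw^{-1}}=g^{-1}J(E,g,v)g$.
\end{proof}

\subsection{Proofs of the main results}

\begin{thm}\label{thm:Dictionary}
The group of a bounded program has a maximal subgroup of infinite index if and only if the program has an immortal element.
\end{thm}
\begin{proof}
Let $v$ be immortal and let $H=J(P_0,1,v)$. This subgroup is dense in $F$, since it contains $P_0$ and a conjugate of $B$. We claim that its image in $G$ is proper.

Otherwise, $z=hh'$, where $h\in H$ and $h'$ acts trivially on $X^*$. By Lemma \ref{lemma:Rays}, the section $h'|_{0^n}$ lies in $B$ for large $n$. It is then trivial, because $B$ acts faithfully. Thus $h$ fixes $0^n$ with section $z$, and Proposition \ref{prop:Simulation}\ref{item:Upper} gives $z\in J(P_0,1,v')$ with $v'=\Phi^n(v)\neq1$. However, an alternating product of non-trivial elements of $P_0$ and of words $zv'\beta v'^{-1}z$, with $\beta\neq1$, is reduced in $P_0*B$. So it cannot be equal to $z$. This proves the claim.

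Since $G$ is finitely generated, the image of $H$ lies in a maximal subgroup $M$. If $M$ had finite index, then its normal core would be non-trivial, and the quotient by the core would be a finite $2$-group by Proposition \ref{prop:JustInfinite}. This is impossible, because $H$ is dense.

Conversely, suppose that there is no immortal element and that $M$ is a maximal subgroup of infinite index of $G$. By Proposition \ref{prop:JustInfinite}, $M$ contains no non-trivial normal subgroup of $G$, so it is prodense. Its preimage $H$ in $F$ is therefore dense. By Proposition \ref{prop:Rigidity}, some projection of $H$ contains a conjugate of $J(E,g,v)$ with $g,v\in L$.

We now apply Proposition \ref{prop:Simulation}\ref{item:Lower} repeatedly. After finitely many rounds we reach $v=1$. After finitely many more we also reach $g=1$, by Lemma \ref{lemma:Rays}. So some projection of $H$ contains a conjugate of $J(E,1,1)=\gen{E,B}$. By Lemma \ref{lemma:Collapse}, we get $H_{0^n}=F$ for some $n$. Hence $M_{0^n}=G$, which contradicts Theorem \ref{thm:Francoeur}.
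\end{proof}

\begin{thm}\label{thm:Main}
There is an algorithm that converts an instance of the Post correspondence problem into a bounded automaton, generating a group $G$, such that
\begin{enumerate}
\item $G$ is a self-replicating branch group, and every proper quotient of $G$ is a finite $2$-group;
\item $G$ has a maximal subgroup of infinite index if and only if the instance has a solution.
\end{enumerate}
In particular, membership in $\MF$ is undecidable for just-infinite branch groups generated by bounded automata.
\end{thm}
\begin{proof}
Propositions \ref{prop:Post} and \ref{prop:Program} convert the instance into a bounded program that has an immortal element if and only if the instance has a solution. Let $G$ be the group of this program. All the recursions are given explicitly on generators, so the automaton of Section \ref{section:Group} can be computed. The first assertion follows from Lemma \ref{lemma:Collapse} and Proposition \ref{prop:JustInfinite}, and the second from Theorem \ref{thm:Dictionary}.
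\end{proof}

\begin{cor}\label{cor:Others}
For a just-infinite branch group generated by a given bounded automaton, each of the following is undecidable: whether it has a faithful primitive action, whether its Frattini subgroup is trivial, and whether it has a non-normal maximal subgroup.
\end{cor}
\begin{proof}
Let $G$ be as in Theorem \ref{thm:Main}. A maximal subgroup of infinite index has trivial core, so if one exists, then all three properties hold. Otherwise every maximal subgroup has index $2$, and all three fail.
\end{proof}

The halting problem reduces to the Post correspondence problem. For any Turing machine, Theorem \ref{thm:Main} thus provides an explicit branch group that lies in $\MF$ exactly when the machine runs forever. For instance, Goldbach's conjecture and the consistency of ZFC are each equivalent to the analogue of Pervova's theorem for one particular group generated by a bounded automaton.

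\end{document}
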